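\documentclass[a4paper,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\Mono}{\textnormal{\textsc{Monomer}}}
\newcommand{\Walk}{\textnormal{\textsc{Walk}}}
\newcommand{\Step}{\textnormal{\textsc{Step}}}
\newcommand{\Est}{\textnormal{\textsc{Estimate}}}

\title{Sublinear-Time Algorithms for Monomer-Dimer Systems without Correlation Decay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Let $Z(G,\lambda)$ be the sum of $\lambda^{|M|}$ over the matchings $M$ of a graph $G$ with $n$ vertices and degrees at most $\Delta$. Lelarge and Zhou proved that $\log Z(G,\lambda)$ can be estimated within $\epsilon n$ from $\tilde O\bigl((1/\epsilon)^{\tilde O(\sqrt\Delta)}\bigr)$ queries, by appealing to a correlation decay theorem. We give a short self-contained proof which needs no such theorem. Differentiating the usual recursion for matchings once gives the equation for the parity of the length of a random walk. Simulating this walk produces, at constant expected cost, a bit whose mean is exactly $\log Z(G,\lambda)/(n\log(1+\lambda\Delta))$. Averaging such bits proves the theorem, and lowers the query complexity to the optimal order $1/\epsilon^2$ for fixed $\lambda$ and $\Delta$.
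\end{abstract}

\section{Introduction}

A sublinear-time algorithm estimates a parameter of a large graph after inspecting a small part of it. On graphs of bounded degree, the number of inspected vertices can often be made independent of the size of the graph, as for the size of a maximum matching~\cite{NO}. Lelarge and Zhou~\cite{LZ} showed that this is also possible for counting matchings. The purpose of this paper is to give a simpler proof of their theorem.

Let $G$ be a graph on $V=\{1,\dots,n\}$ with degrees at most $\Delta$, where $\Delta\ge1$ is given. Parallel edges are allowed and count toward the degree. Loops are allowed and belong to no matching. For an activity $\lambda>0$, the partition function of the monomer-dimer system is $Z(G,\lambda)=\sum_M\lambda^{|M|}$, where $M$ runs over the matchings of $G$. The Gibbs distribution gives $M$ the probability $\lambda^{|M|}/Z(G,\lambda)$.

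An algorithm sees $G$ through queries of two kinds: $\mathcal D(v)$ is the degree of $v$, and $\mathcal N(v,i)$ is its $i$th neighbor. As in~\cite{LZ}, it may draw random vertices and random real numbers, and we count only the queries. An \emph{$\epsilon n$-approximation algorithm} must be within $\epsilon n$ of its target with probability at least $2/3$. The main theorem of~\cite{LZ} provides, for each fixed $\lambda$, such an algorithm for $\log Z(G,\lambda)$ with query complexity
\begin{equation}\label{eq:LZ}
\tilde O\left((1/\epsilon)^{\tilde O(\sqrt\Delta)}\right),
\end{equation}
under the convention that $\epsilon\to0$ before $\Delta\to\infty$.

The earlier approaches known to us all truncate an expansion and then bound the error. Lelarge and Zhou truncate Godsil's tree of paths~\cite{God}. They quote the error bound from Bayati, Gamarnik, Katz, Nair and Tetali~\cite{BGKNT}, who prove it by bounding the gradient of two levels of the tree recursion. Sinclair, Srivastava, \v Stefankovi\v c and Yin~\cite{SSSY} obtain a contraction in one level after a change of variables. Another route starts from the Heilmann--Lieb theorem on the zeros of $Z$~\cite{HL} and approximates the logarithm by a polynomial~\cite{ACFK,Bar,PR}.

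We use a different algorithm, whose samples are unbiased, so there is no truncation error to bound. Its correctness comes from one linear equation, and its cost from the mean of a geometric random variable. The result (Theorem~\ref{thm:main}) is a query complexity of $O_{\lambda,\Delta}(1/\epsilon^2)$. This implies~\eqref{eq:LZ}, and it meets the $\Omega(1/\epsilon^2)$ lower bound of~\cite{LZ}. A finer count for the same procedures (Proposition~\ref{prop:sqrt}) gives~\eqref{eq:LZ} uniformly in $\epsilon$ and $\Delta$, with no convention on the order of the limits.

The ingredients have a history. The recursion~\eqref{eq:p} below is classical~\cite{HL,God}, and sampling terms of the telescoping sum~\eqref{eq:tel} is the scheme of~\cite{LZ}. Our procedures are Bernoulli factories~\cite{KO}, which build new coins from coins of unknown bias. They combine two known devices, the Bernoulli race~\cite{DHKN} and the simulation of a probability $\exp(-\int f)$ by Poisson thinning~\cite{BPR}. Huber and Schott~\cite{HS} also estimate the logarithm of a partition function through a Poisson process. Our recursion is cheap because a random parameter decreases along nested calls, as in the work of Nguyen and Onak~\cite{NO}. Recursive exact samplers have been used for spin systems~\cite{AJ,CCLZ}, and Cohen and Roghani~\cite{CR} recently used recursive Bernoulli factories to estimate the size of a maximum bipartite matching. The step that we have not seen elsewhere is to simulate the derivative of the recursion with respect to the activity.

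Section~\ref{sec:loc} constructs and analyzes the local procedures. Section~\ref{sec:Z} deduces the main theorem, and Section~\ref{sec:stat} treats the average size and the entropy of a matching. The finer count is in Appendix~\ref{app}.

\section{Exact Local Computations for Matchings}\label{sec:loc}

Let $H$ be an induced subgraph of $G$ and let $v$ be a vertex of $H$. At activity $s$, the probability that $v$ is unmatched in $H$ is
\[
p_{H,v}(s)=\frac{Z(H-v,s)}{Z(H,s)},
\qquad\text{and we set}\qquad
q_{H,v}(s)=-s\,\frac{d}{ds}\log p_{H,v}(s).
\]
When $H$ and $v$ are clear, we write $p,q$ for these functions and $p_u,q_u$ for $p_{H-v,u},q_{H-v,u}$. Sums over $u$ run over the neighbors of $v$ in $H-v$, with multiplicity.

Sorting the matchings by the edge that covers $v$, if any, gives $Z(H,s)=Z(H-v,s)+s\sum_uZ(H-v-u,s)$, that is,
\begin{equation}\label{eq:p}
\frac1p=1+s\sum_u p_u .
\end{equation}
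Applying $s\frac{d}{ds}$ to both sides, we get
\begin{equation}\label{eq:q}
\frac qp=s\sum_u p_u(1-q_u).
\end{equation}

These identities suggest the algorithm. Consider a walk which stops at $v$ with probability $p$, and with probability $s\,p\,p_u$ deletes $v$ and continues from $u$. By~\eqref{eq:p} these probabilities add up to one, and by~\eqref{eq:q} the walk has odd length with probability $q$. The procedures \Walk{} and \Step{} below generate this parity from coins of bias $p_u$. In turn, \Mono{} uses the parities to generate a coin of bias $p$.

Put $\rho(s)=\Delta/(1+s\Delta)$. Every call uses fresh randomness.

\medskip
\noindent$\Mono(H,v,\lambda)$
\begin{enumerate}
\item Draw a Poisson process of intensity $\rho(s)\,ds$ on $(0,\lambda)$.
\item For each of its points $s$, in increasing order: if $\Step(H,v,s)=1$, return $0$.
\item Return $1$.
\end{enumerate}

\noindent$\Step(H,v,s)$
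\begin{enumerate}
\item Draw $i$ uniformly from $\{1,\dots,\Delta\}$.
\item If $i\le\mathcal D(v)$, and $u=\mathcal N(v,i)$ lies in $H-v$, and $\Mono(H-v,u,s)=1$ (tested in this order), return $1-\Walk(H-v,u,s)$.
\item Otherwise return $\Walk(H,v,s)$.
\end{enumerate}

\noindent$\Walk(H,v,s)$
\begin{enumerate}
\item With probability $1/(1+s\Delta)$ return $0$. Otherwise return $\Step(H,v,s)$.
\end{enumerate}

The oracles always refer to $G$. Deleted vertices are kept in a list, so testing whether $u$ lies in $H-v$ needs no query. The \emph{cost} of a call is the total number of executions of \Step{} that it involves, at all depths of the recursion. The number of queries is at most twice the cost. Let $c_{H,v}(s)$ be the expected cost of $\Step(H,v,s)$.

\begin{lemma}\label{lem:cost}
All three procedures have finite expected cost, and so halt almost surely. The expected cost of $\Mono(H,v,\lambda)$ is at most
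\begin{equation}\label{eq:cost}
\int_0^\lambda\rho(s)\,c_{H,v}(s)\,ds\;\le\; e^{\lambda\Delta}-1 .
\end{equation}
\end{lemma}

\begin{proof}
We use induction on the number of vertices of $H$, for all activities at once. The call $\Step(H,v,s)$ starts a chain of steps linked by \Walk. After each step the chain ends with probability $1/(1+s\Delta)$, so it has $1+s\Delta$ steps on average. Each of them calls \Mono{} at most once, at activity $s$ and on a smaller graph (never, if $H$ has one vertex). Given the past, such a call has expected cost at most $e^{s\Delta}-1$. Hence $c_{H,v}(s)\le(1+s\Delta)e^{s\Delta}$, and the integral in~\eqref{eq:cost} is at most $\int_0^\lambda\Delta e^{s\Delta}ds=e^{\lambda\Delta}-1$. This integral is the expected cost of running \Step{} at every point of the Poisson process, so it bounds the expected cost of \Mono.\qed
\end{proof}

\begin{proposition}\label{prop:exact}
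The calls $\Walk(H,v,s)$ and $\Mono(H,v,\lambda)$ return $1$ with probabilities $q_{H,v}(s)$ and $p_{H,v}(\lambda)$ respectively. Moreover,
\begin{equation}\label{eq:log}
\int_0^\lambda\rho(s)\Pr[\Step(H,v,s)=1]\,ds=-\log p_{H,v}(\lambda).
\end{equation}
\end{proposition}

\begin{proof}
We use the same induction; if $H$ has one vertex, the sums below are empty. Let $w=\Pr[\Walk(H,v,s)=1]$. The first step moves along a given edge $vu$ with probability $p_u/\Delta$, and otherwise stays at $v$. Therefore
\[
w=\frac{s\Delta}{1+s\Delta}\left(\sum_u\frac{p_u}{\Delta}\,(1-q_u)+\Bigl(1-\sum_u\frac{p_u}{\Delta}\Bigr)w\right).
\]
This rearranges to $w\,(1+s\sum_up_u)=s\sum_up_u(1-q_u)$, so $w=q$ by~\eqref{eq:p} and~\eqref{eq:q}.

By the definition of \Walk, the integrand in~\eqref{eq:log} equals $w/s=-(\log p)'(s)$. Since $p(0)=1$, this proves~\eqref{eq:log}.

Finally, imagine that \Mono{} runs \Step{} at all of its points, which does not affect its output. The points where \Step{} returns $1$ form a thinned Poisson process, so their number is a Poisson variable whose mean is~\eqref{eq:log}. It is zero with probability $p(\lambda)$.\qed
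\end{proof}

\section{Approximating the Partition Function}\label{sec:Z}

Let $G_v$ be the subgraph induced by $\{v,\dots,n\}$. The product of the ratios $p_{G_v,v}(\lambda)$ telescopes to $1/Z(G,\lambda)$, so
\begin{equation}\label{eq:tel}
\log Z(G,\lambda)=\sum_{v\in V}-\log p_{G_v,v}(\lambda).
\end{equation}
Put $\theta=\int_0^\lambda\rho(s)\,ds=\log(1+\lambda\Delta)$ and $K=e^{\lambda\Delta}$. By~\eqref{eq:p}, each term of~\eqref{eq:tel} lies in $[0,\theta]$. If $\epsilon\ge\theta$ we can therefore answer $0$, and we assume from now on that $\epsilon<\theta$.

\medskip
\noindent$\Est(\lambda,\epsilon)$
\begin{enumerate}
\item Repeat $k=\lceil2\theta^2/\epsilon^2\rceil$ times: draw $v$ uniformly from $V$, draw $s$ from $(0,\lambda)$ with density $\rho/\theta$, and record the bit $\Step(G_v,v,s)$.
\item Return $n\theta$ times the average of the $k$ bits.
\end{enumerate}
The run is abandoned, with answer $0$, if its cost is about to exceed $15\,\theta K/\epsilon^2$.

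\begin{theorem}\label{thm:main}
For every $\lambda>0$, $\Est(\lambda,\epsilon)$ is an $\epsilon n$-approximation algorithm for $\log Z(G,\lambda)$. It makes at most $30\,\theta K/\epsilon^2$ queries.
\end{theorem}

\begin{proof}
The query bound holds by construction. Consider the run without the limit on its cost. By~\eqref{eq:log} and~\eqref{eq:tel}, the $k$ independent bits have mean $\log Z(G,\lambda)/(n\theta)$. By Chebyshev's inequality, the error exceeds $\epsilon n$ with probability at most $\theta^2/(4k\epsilon^2)\le1/8$. By~\eqref{eq:cost}, the expected cost of the run is at most $kK/\theta\le3\theta K/\epsilon^2$, so by Markov's inequality the limit is exceeded with probability at most $1/5$. As $1/8+1/5<1/3$, the theorem follows.\qed
\end{proof}

Since $\theta$ and $K$ do not depend on $\epsilon$, this completes the proof of the bound~\eqref{eq:LZ} of Lelarge and Zhou. When $\Delta$ is allowed to grow along with $1/\epsilon$, or faster, the following refinement applies. It is proved in Appendix~\ref{app}.

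\begin{proposition}\label{prop:sqrt}
The integral in~\eqref{eq:cost} is also at most $e^{4\sqrt{\lambda\Delta}}-1$. Hence Theorem~\ref{thm:main} holds with $K=e^{4\sqrt{\lambda\Delta}}$. The number of queries is then at most $30\,(1/\epsilon)^{2+8\sqrt{\lambda\Delta}}$, for all $\lambda$, all $\Delta$ and all $\epsilon\le1/2$.
\end{proposition}

\section{Approximating Matching Statistics}\label{sec:stat}

Let $E(G,\lambda)$ be the average size of a matching under the Gibbs distribution, and let $S(G,\lambda)$ be the entropy of this distribution. Both are estimated in~\cite{LZ} with query complexity~\eqref{eq:LZ}.

\begin{corollary}
There are $\epsilon n$-approximation algorithms for $E(G,\lambda)$ and $S(G,\lambda)$ which make $O_{\lambda,\Delta}(1/\epsilon^2)$ queries.
\end{corollary}

\begin{proof}
Counting matched vertices gives $2E(G,\lambda)=\sum_v(1-p_{G,v}(\lambda))$. For a uniform vertex $v$, the bit $1-\Mono(G,v,\lambda)$ thus has mean $2E(G,\lambda)/n$, and its expected cost is at most $K$. We average $O(1/\epsilon^2)$ such bits and limit the cost as in Theorem~\ref{thm:main}. For the entropy we use $S=\log Z-E\log\lambda$, as in~\cite{LZ}. We estimate $\log Z$ and $E$ within $\epsilon n/(1+|\log\lambda|)$, taking the median of a constant number of runs so that each estimate fails with probability at most $1/6$.\qed
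\end{proof}

\noindent\textbf{Remark.}
In the same way, $O_{\lambda,\Delta}(1/\epsilon^2)$ queries suffice to estimate a single marginal $p_{G,v}(\lambda)$ within $\epsilon$ with probability $2/3$. The larger lower bound for marginals in~\cite{LZ} does not apply, since it concerns algorithms whose answer is always within $\epsilon$.

\begin{thebibliography}{99}
\bibitem{ACFK} M. Ab\'ert, P. Csikv\'ari, P. Frenkel, G. Kun. Matchings in Benjamini--Schramm convergent graph sequences. \emph{Trans. Amer. Math. Soc.} 368, 2016.
\bibitem{AJ} K. Anand, M. Jerrum. Perfect sampling in infinite spin systems via strong spatial mixing. \emph{SIAM J. Comput.} 51, 2022.
\bibitem{Bar} A. Barvinok. Approximating real-rooted and stable polynomials, with combinatorial applications. \emph{Online J. Anal. Comb.} 14, 2019.
\bibitem{BGKNT} M. Bayati, D. Gamarnik, D. Katz, C. Nair, P. Tetali. Simple deterministic approximation algorithms for counting matchings. \emph{STOC}, 2007.
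\bibitem{BPR} A. Beskos, O. Papaspiliopoulos, G. O. Roberts. Retrospective exact simulation of diffusion sample paths with applications. \emph{Bernoulli} 12, 2006.
\bibitem{CCLZ} X. Chen, Z. Chen, K. Liu, X. Zhang. Subquadratic counting via perfect marginal sampling. arXiv:2604.02235, 2026.
\bibitem{CLV} Z. Chen, K. Liu, E. Vigoda. Optimal mixing of Glauber dynamics: entropy factorization via high-dimensional expansion. \emph{STOC}, 2021.
\bibitem{CR} E. Cohen, M. Roghani. Optimal LCA and sublinear estimation for bipartite matching in $\Delta^{O(1/\varepsilon)}$ queries. arXiv:2611.06024, 2026.
\bibitem{DHKN} S. Dughmi, J. Hartline, R. Kleinberg, R. Niazadeh. Bernoulli factories and black-box reductions in mechanism design. \emph{STOC}, 2017.
\bibitem{God} C. D. Godsil. Matchings and walks in graphs. \emph{J. Graph Theory} 5, 1981.
\bibitem{HL} O. J. Heilmann, E. H. Lieb. Theory of monomer-dimer systems. \emph{Comm. Math. Phys.} 25, 1972.
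\bibitem{HS} M. Huber, S. Schott. Random construction of interpolating sets for high-dimensional integration. \emph{J. Appl. Probab.} 51, 2014.
\bibitem{KO} M. S. Keane, G. L. O'Brien. A Bernoulli factory. \emph{ACM Trans. Model. Comput. Simul.} 4, 1994.
\bibitem{LZ} M. Lelarge, H. Zhou. Sublinear-time algorithms for monomer-dimer systems on bounded degree graphs. \emph{ISAAC}, 2013. arXiv:1208.3629.
\bibitem{NO} H. N. Nguyen, K. Onak. Constant-time approximation algorithms via local improvements. \emph{FOCS}, 2008.
\bibitem{PR} V. Patel, G. Regts. Deterministic polynomial-time approximation algorithms for partition functions and graph polynomials. \emph{SIAM J. Comput.} 46, 2017.
\bibitem{SSSY} A. Sinclair, P. Srivastava, D. \v Stefankovi\v c, Y. Yin. Spatial mixing and the connective constant: optimal bounds. \emph{Probab. Theory Related Fields} 168, 2017.
\end{thebibliography}

\appendix
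\section{Proof of Proposition~\ref{prop:sqrt}}\label{app}

Lemma~\ref{lem:cost} ignores the fact that \Mono{} stops at the first $1$. We now take it into account. The weight $p(1-p/2)$ which appears in the computation is the one behind the change of variables in~\cite{SSSY}, and the estimate is related to the bound on total influence in~\cite{CLV}. Neither result is needed.

Put $r=\sqrt{s\Delta}$ and $B(s)=e^{4r}$, so that $sB'=2rB$ and $B\ge2r$. Let $T(s)$ and $W(s)$ be the expected costs of $\Mono(H,v,s)$ and $\Walk(H,v,s)$, and let $T_u,W_u$ be the same quantities for $(H-v,u)$. They are finite by Lemma~\ref{lem:cost}, and $\rho(s)c_{H,v}(s)=W(s)/s$. We show by induction on the number of vertices of $H$ that, for all $s>0$,
\[
W\le r^2+rB\,(1-p/2)\qquad\text{and}\qquad T\le pB .
\]

Conditioning on the first step, as in Proposition~\ref{prop:exact}, gives
\[
(1+s\Delta)W=s\Delta+s\sum_u(T_u+p_uW_u)+s\Bigl(\Delta-\sum_up_u\Bigr)W,
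\]
that is, $W/p=r^2+s\sum_u(T_u+p_uW_u)$. By the induction hypothesis and the inequality $(1-rp_u)^2\ge0$,
\[
T_u+p_uW_u\le p_u(r^2+rB)+B\Bigl(p_u-\frac{rp_u^2}{2}\Bigr)\le p_u(r^2+rB)+\frac{B}{2r}.
\]
The sum has at most $\Delta$ terms (none if $H$ has one vertex), and $ps\sum_up_u=1-p$ by~\eqref{eq:p}. Hence
\[
W\le pr^2+(1-p)(r^2+rB)+\frac{prB}{2}=r^2+rB\,(1-p/2).
\]
This is the first inequality. It implies $W\le\frac32rB$.

Since \Walk{} can return $1$ only if it calls \Step, we have $q\le r^2/(1+r^2)\le r/2$. Therefore
\[
s\,(pB)'=(2r-q)\,pB\ge\tfrac32\,r\,pB\ge pW .
\]
The procedure \Mono{} runs \Step{} at a point $s$ exactly when no earlier point has returned $1$. This event depends only on the points in $(0,s)$ and their calls, and it has probability $p(s)$ by Proposition~\ref{prop:exact}. Summing over the points of the Poisson process (Mecke's formula), we obtain for every $t>0$
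\[
T(t)=\int_0^tp(s)\,\frac{W(s)}{s}\,ds\le\int_0^t(pB)'(s)\,ds=p(t)B(t)-1 ,
\]
which completes the induction.

Now $W/s\le B'$, so the integral in~\eqref{eq:cost} is at most $B(\lambda)-1=e^{4\sqrt{\lambda\Delta}}-1$. The proof of Theorem~\ref{thm:main} uses $K$ only as an upper bound on this integral, so it holds with $K=e^{4\sqrt{\lambda\Delta}}$. Finally, with $R=\sqrt{\lambda\Delta}$ we have $\theta=\log(1+R^2)\le R\le e^R$. For $\epsilon\le1/2$ it follows that $\theta K\le e^{5R}\le2^{8R}\le(1/\epsilon)^{8R}$.\qed

\end{document}
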